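\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PS}{\Pi^{\mathrm{spend}}}
\newcommand{\PT}{\Pi^{\mathrm{tok}}}
\newcommand{\PL}{\Pi^{\mathrm{lot}}}

\title{Committed-Spend Pricing of Language Models\\ Beyond Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A provider of a language model can sell spending budgets that buyers convert into tokens at marginal-cost prices. Bergemann, Bonatti, and Smolin (2025) prove that this is optimal when all tasks share one separable, homogeneous gain function. We allow general concave gain functions that vary across tasks. Budgets are optimal among token menus for every prior if and only if all gains depend on tokens through one common index that is linearly homogeneous in inference tokens. Lotteries are useless as well if and only if types reduce to a scalar, which happens exactly when the gains are proportional and homogeneous in inference tokens. We then quantify the loss when budgets are not optimal. For tasks with common returns to scale, we find the exact worst-case profit ratio at every level of disagreement among buyers about token bundles. For variable returns to scale, we find the exact ratio when disagreement is unrestricted, and the exact order of the loss as disagreement vanishes.
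\end{abstract}

\section{Introduction}

Language models are sold by the token but used for tasks, and tasks differ. Summarizing a document consumes mostly input tokens, whereas writing code consumes many output tokens. Accuracy on an easy task saturates quickly, whereas a hard task keeps rewarding computation. Many providers ignore these differences and sell a budget of credits that can be spent on any tokens. This paper asks when doing so is optimal, and how much it can cost when it is not.

Bergemann, Bonatti, and Smolin (2025), henceforth BBS, give a sufficient condition. They assume that every task has the same gain function, that this function is the product of an inference term and a fine-tuning term, and that the inference term is homogeneous. A buyer's profile of task values then matters only through one number, and an optimal menu of token bundles can be implemented by spending budgets (their Propositions 2--4). They name task-dependent gain functions, and screening without a scalar statistic, as an open question.

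We drop all three assumptions and proceed in three steps.

First, we replace their sufficient condition with necessary and sufficient ones (Proposition~\ref{prop:char}). The two conclusions of BBS turn out to have different domains. Budgets are optimal for every prior exactly when all tasks draw on a common measure of effective compute. Each task may convert compute into performance along its own curve, so no scalar type need exist. A scalar type exists exactly when these curves are multiples of one power function. This is also exactly when budgets are optimal among stochastic mechanisms. Separability is needed for neither conclusion.

Second, we let tasks differ freely in how they combine tokens, keeping a common degree of returns to scale $\gamma$ (Proposition~\ref{prop:homog}). An index $\Delta\in[0,1]$ measures how much buyers disagree about bundles. The worst-case share of optimal profit that budgets earn is exactly the solution $\rho\in(0,1]$ of
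\[
\rho^{1-\gamma}=\gamma+(1-\gamma)(1-\Delta)^{1/(1-\gamma)}\rho .
\]
The share equals one at $\Delta=0$, the case of BBS, and initially falls like $\sqrt{\Delta}$.

Third, we let returns to scale vary within an interval, across tasks and across usage levels (Proposition~\ref{prop:variable}). We compute the exact worst-case share when $\Delta$ is unrestricted, and show that the worst-case loss is again of order $\sqrt\Delta$ when $\Delta$ is small.

\paragraph{Related Literature}
Budgets at marginal-cost prices are the cost-based tariffs of Armstrong (1996). That a designer need not distort choices over which all types agree is the incentive separability principle of Doligalski, Dworczak, Krysta, and Tokarski (2025). Our sufficiency proof combines this principle with the aggregation argument of BBS. Our contributions there are the exact class of technologies and the converse. The converse uses inefficient bundles and lotteries to screen, as in Deneckere and McAfee (1996), Strausz (2006), and Yang (2021). Yang (2026) studies menus that are optimal for every type distribution when values are comonotonic, which ours need not be. McDougall and Sankaralingam (2026) extend BBS in another direction by adding latency.

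Bergemann, Heumann, and Morris (2023, 2025) show that with isoelastic costs a constant markup earns, in our notation, the share $\gamma^{1/(1-\gamma)}$ of first-best surplus, and that Pareto distributions make this bound tight. They also give bounds for variable elasticities under curvature conditions. Their constant is a boundary case of each of our two formulas, and we borrow their use of Pareto distributions. Bergemann, Cai, Wu, and Zabarnyi (2026) give profit guarantees for two-part tariffs for a single good. Discounting prices in proportion to profit, at a square-root cost, appears in Madar\'asz and Prat (2017), and Balseiro, Besbes, and Castro (2021) find the order of the gain from approximate incentive compatibility. Our guarantees integrate the envelope formula along a path of tariffs, a device used by Chawla, Teng, and Tzamos (2019). The exact constant in Proposition~\ref{prop:homog} comes from a path that changes quantities as well as prices.

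\section{Model}

\subsection{Tasks and Technology}

The tasks $i\in[0,1]$ are partitioned into finitely many \emph{kinds} $n=1,\dots,N$, each of positive measure, and $n(i)$ is the kind of task $i$. With inference tokens $x\in\R^J_+$ and fine-tuning tokens $z\in\R^K_+$, a task of kind $n$ yields the gain $g_n(x,z)\ge0$. We call $(g_n)_n$ the \emph{technology}.

\begin{assumption}[Gain Functions]\label{ass}
Each $g_n$ is continuous, increasing, concave, and not identically zero. Moreover:
\begin{enumerate}
\item[(A1)] $g_n(0,z)=0$, and $r\mapsto g_n(rx,z)$ is strictly increasing whenever $g_n(x,z)>0$;
\item[(A2)] $g_n\big(\frac{y+y'}2\big)>\frac12\big(g_n(y)+g_n(y')\big)$ whenever $g_n(y)\neq g_n(y')$;
\item[(A3)] $g_n(y)/|y|\to0$ as $|y|\to\infty$.
\end{enumerate}
\end{assumption}

We maintain this assumption throughout. It implies that $g_n>0$ in the interior of its domain. Condition (A2) is a weak form of strict concavity, and (A3) keeps surplus finite. BBS study $N=1$ and $g(x,z)=\Psi(x)\Phi(z)$ with $\Psi$ homogeneous.

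The buyer's private \emph{type} is a bounded measurable profile of task values $w:[0,1]\to\R_+$.\footnote{BBS normalize $w_i\le1$. Any finite set of types can be so normalized by rescaling the unit of money.} A \emph{bundle} $Y=(X,Z)\in\R_+^{J+K}$ costs the provider $c\cdot Y$, where $c\in\R^{J+K}_{++}$ is fixed. The buyer divides the inference tokens among tasks as he wishes. His values for a bundle $Y$ and for a spending budget $B$ are
\[
U_w(X,Z)\triangleq\max_{x_i\ge0,\ \int x_i\,di\le X}\int_0^1w_i\,g_{n(i)}(x_i,Z)\,di,
\qquad
V_w(B)\triangleq\max_{c\cdot Y\le B}U_w(Y).
\]

\begin{lemma}[Values]\label{lem:values}
Both maxima are attained. If $w\ne0$, then $U_w$ is continuous and concave, and $V_w$ is continuous, strictly increasing, and strictly concave, with $V_w(0)=0$ and $V_w(B)/B\to0$ as $B\to\infty$.
\end{lemma}

For $w\neq0$, the \emph{budget equivalent} of a bundle is $m_w(Y)\triangleq V_w^{-1}(U_w(Y))\le c\cdot Y$. We also write $S_w(p)\triangleq\max_{B\ge0}[V_w(B)-pB]$, so that $S_w(1)$ is first-best surplus.

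\subsection{Mechanisms}

A \emph{prior} is a Borel distribution over types, in the $L^1$ metric, with $\E S_w(1)<\infty$. A mechanism measurably assigns an allocation and a payment $t_w$ to each type, subject to incentive compatibility and individual rationality. Payoffs are quasilinear. Any menu, always including the option of buying nothing, defines a mechanism through the buyer's choice.\footnote{The map $w\mapsto U_w(Y)$ is lower semicontinuous, being a supremum over bounded allocations of continuous linear maps. Choices from the closed menus used below can therefore be selected measurably.}

\begin{definition}[Three Classes of Mechanisms]
A \emph{spend mechanism} allocates a budget $B$, which is worth $V_w(B)$ and costs $B$. A \emph{token mechanism} allocates a bundle. A \emph{lottery mechanism} allocates a random bundle with finite mean, realized before the buyer uses it. The suprema of expected profit over these classes are $\PS$, $\PT$, and $\PL$.
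\end{definition}

Spend mechanisms are the maximum-spend mechanisms of BBS with tokens priced at marginal cost. Token mechanisms are the class over which BBS optimize. Replacing each type's budget with the bundle that he would buy can only make deviations less attractive, so
\[
\PS\le\PT\le\PL\le\E S_w(1).
\]
Monotonicity and concavity are weak unless stated otherwise. Proofs are collected in the appendix.

\section{Optimality of Spending Budgets}

We use a permissive notion of aggregation that imposes no functional form.

\begin{definition}[Scalar Type]
The technology \emph{admits a scalar type} if there is a real function $\theta$ on types, continuous along line segments, such that $\theta(w)=\theta(\tilde w)$ implies $U_w=U_{\tilde w}$.
\end{definition}

\begin{proposition}[Characterization]\label{prop:char}
Fix any cost vector $c$.
\begin{enumerate}
\item[(a)] The following are equivalent:
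\begin{enumerate}
\item[(i)] $\PS=\PT$ for every prior;
\item[(ii)] $\PS=\PT$ for every prior on at most three types;
\item[(iii)] there are a continuous function $h\ge0$, homogeneous of degree one in $x$, and strictly increasing functions $G_n$ such that
\begin{equation}\label{eq:compute}
g_n(x,z)=G_n\big(h(x,z)\big)\quad\text{for all }n.
\end{equation}
\end{enumerate}
\item[(b)] The following are equivalent:
\begin{enumerate}
\item[(i)] $\PS=\PL$ for every prior;
\item[(ii)] $\PS=\PL$ for every prior on at most three types;
\item[(iii)] the technology admits a scalar type;
\item[(iv)] $g_n=a_ng$ for constants $a_n>0$ and a function $g$ that is homogeneous of some degree $\sigma\in(0,1)$ in $x$.
\end{enumerate}
In this case,
\begin{equation}\label{eq:theta}
U_w(Y)=\theta(w)\,g(Y),\qquad \theta(w)=\Big(\int_0^1(a_{n(i)}w_i)^{\frac1{1-\sigma}}di\Big)^{1-\sigma}.
\end{equation}
\end{enumerate}
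\end{proposition}

In \eqref{eq:compute}, $h$ is effective compute. Fine-tuning raises the compute obtained from given inference tokens, and $G_n$ is the scaling curve of kind $n$. For example, with $\Psi$ and $\Phi$ as in BBS, the gains $g_n=1-\exp(-\beta_n\Psi\Phi)$, $\beta_n>0$, describe accuracy that saturates at task-specific rates. This technology admits no scalar type, yet budgets are optimal among token mechanisms for every prior.

Under (b), the provider faces the problem of Mussa and Rosen (1978) with type $\theta$ and quality $g(Y)$, as in BBS. This now covers nonseparable gains such as $\sqrt{x_1}(1+z)^{1/4}+\sqrt{x_2}$, for which fine-tuning changes the best token mix.

Both converses rest on the next lemma. It says that any disagreement between two types over how an allocation compares with a budget can be exploited, however wasteful that allocation is.

\begin{lemma}[Three Types]\label{lem:three}
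Let $w,\tilde w\ne0$ and $B_0>0$, and let $\ell$ be a finitely supported random bundle with
\[
\E U_w(\ell)>V_w(B_0),\qquad \E U_{\tilde w}(\ell)<V_{\tilde w}(B_0).
\]
Then $\PL>\PS$ for some prior on at most three types. If $\ell$ is deterministic, then $\PT>\PS$ for that prior.
\end{lemma}

In the proof, a common low type anchors the entry budget near $B_0$. A rare middle type would pay for an upgrade, but a larger budget would tempt a rare high type. The allocation $\ell$ is an upgrade that the high type does not want.

Within the separable class, the characterization shows that the homogeneity assumed by BBS cannot be relaxed as long as fine-tuning has an effect.

\begin{corollary}[Separable Gains]\label{cor:sep}
Let $N=1$ and $g=\Psi(x)\Phi(z)$, with $\Psi,\Phi\ge0$ and $\Phi$ not constant. Then $\PS=\PT$ for every prior if and only if $\Psi$ is homogeneous.
\end{corollary}

\section{Profit Guarantees}

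Condition \eqref{eq:compute} fails when some tasks are input-heavy and others are output-heavy. We measure its failure by the \emph{disagreement index}
\begin{equation}\label{eq:Delta}
\Delta\triangleq\sup_{w,\tilde w,Y\ne0}\frac{V_{\tilde w}(m_w(Y))-U_{\tilde w}(Y)}{V_{\tilde w}(c\cdot Y)}\in[0,1].
\end{equation}
The numerator is what $\tilde w$ loses when a budget is replaced with a bundle that $w$ finds equally good. Thus $\Delta=0$ exactly when all $m_w$ coincide. The proof of Proposition~\ref{prop:char} shows that this is equivalent to \eqref{eq:compute}.

\subsection{Common Returns to Scale}

Suppose that every $g_n$ is homogeneous of degree $\gamma\in(0,1)$ in $(x,z)$ jointly. Then $V_w(B)=V_w(1)B^\gamma$. Finding the best spend mechanism is therefore still a Mussa--Rosen problem, with type $V_w(1)$, although the full problem is multidimensional. The index becomes
\begin{equation}\label{eq:Delta-homog}
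\Delta=\sup_{w,\tilde w,Y\neq0}\Big[\frac{U_w(Y)}{V_w(c\cdot Y)}-\frac{U_{\tilde w}(Y)}{V_{\tilde w}(c\cdot Y)}\Big].
\end{equation}
For instance, suppose that $(1-\eta)a_ng\le g_n\le a_ng$ for a technology $(a_ng)_n$ as in Proposition~\ref{prop:char}(b). The two ratios in \eqref{eq:Delta-homog} are then within a factor $(1-\eta)^2$ of each other, so $\Delta\le2\eta$.

Let $\rho(\gamma,\Delta)$ be the solution in $(0,1]$ of
\begin{equation}\label{eq:rho}
\rho^{1-\gamma}=\gamma+(1-\gamma)(1-\Delta)^{\frac1{1-\gamma}}\rho .
\end{equation}
The left side minus the right side is strictly increasing on $[0,1]$, strictly negative at $0$, and nonnegative at $1$. Hence the solution is unique, and it is continuous and decreasing in $\Delta$.

\begin{proposition}[Exact Guarantee]\label{prop:homog}
If every $g_n$ is homogeneous of degree $\gamma$, then for every prior
\[
\PS\ge\rho(\gamma,\Delta)\,\PL .
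\]
The bound is tight even against deterministic mechanisms. For every $\gamma\in(0,1)$ and $\Delta\in[0,1]$, the infimum of $\PS/\PT$ over such technologies with index at most $\Delta$, and over finite priors, is $\rho(\gamma,\Delta)$. Two token classes suffice.
\end{proposition}

The guarantee does not depend on the number of kinds or token classes, and it needs no regularity of the prior. Expanding \eqref{eq:rho} gives $1-\rho\sim\sqrt{2\Delta/(\gamma(1-\gamma))}$ as $\Delta\downarrow0$. With square-root returns,
\[
\rho(\tfrac12,\Delta)=\Big(1+\sqrt{2\Delta-\Delta^2}\Big)^{-2}.
\]
The optimality of budgets is thus stable, but not Lipschitz stable. With $\gamma=1/2$ and $\Delta=0.01$, the worst-case loss is about $23$ percent of profit.

\subsection{Variable Returns to Scale}

The technology has \emph{returns in} $[\sigma_1,\sigma_2]\subset(0,1)$ if $r^{\sigma_1}g_n(y)\le g_n(ry)\le r^{\sigma_2}g_n(y)$ for all $n$, $y$, and $r\ge1$. Define $\rho_0=\rho_0(\sigma_1,\sigma_2)$ by
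\begin{equation}\label{eq:rho0}
\frac1{\rho_0}\triangleq\min_{1<p\le1/\sigma_1}p^{\frac{\sigma_2}{1-\sigma_2}}L(p),
\qquad
L(p)\triangleq\frac1{\sigma_1}+\ln\frac{1-\sigma_1}{\sigma_1(p-1)}.
\end{equation}

\begin{proposition}[Variable Returns]\label{prop:variable}
Let the technology have returns in $[\sigma_1,\sigma_2]$.
\begin{enumerate}
\item[(a)] For every prior, $\PS\ge\rho_0\,\E S_w(1)$. The infimum of $\PS/\PT$ over such technologies and over finite priors is $\rho_0$, and two token classes suffice.
\item[(b)] For every prior,
\[
\PS\ge\bigg(1-\sqrt{\frac{2e\,\Delta}{(1-\sigma_2)\rho_0}}\ \bigg)\PT .
\]
\end{enumerate}
\end{proposition}

For example, $\rho_0(1/4,3/4)\approx0.107$, and $\rho_0(\gamma,\gamma)=\rho(\gamma,1)=\gamma^{1/(1-\gamma)}$. The guarantee in (a) is secured by a constant markup. Since it refers to first-best surplus, it also holds against mechanisms that contract on individual tasks. By Proposition~\ref{prop:homog}, the order $\sqrt\Delta$ in (b) cannot be improved on any interval $[\sigma_1,\sigma_2]$.

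One family of examples proves both tightness claims. Buyers differ in their number of tasks, which has a Pareto distribution, and larger buyers need a larger share of one token class. The provider supplies that class sparingly in her small plans. This spoils those plans for large buyers at no cost to small ones, and a fungible budget cannot replicate it.

\section{Conclusion}

Spending budgets are optimal for every prior precisely when tasks agree on what counts as compute. A scalar type requires more, and it marks the boundary beyond which lotteries can help. When tasks disagree, we have bounded the loss in terms of returns to scale and the extent of disagreement alone.

Two questions remain open. We have not found the exact constant when returns vary and $0<\Delta<1$. And when \eqref{eq:compute} holds without a scalar type, we reduce the provider's problem to pricing a single good, but we do not solve for the fee schedule.

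\appendix
\section{Proofs and Derivations}

\paragraph{Proof of Lemma~\ref{lem:values}}
By (A3), for every $\eta>0$ there is $M$ with $g_n(y)\le M+\eta|y|$ for all $n$ and $y$. Hence $U_w(Y)=o(|Y|)$, and gains are uniformly integrable across all allocations that are feasible for a bounded set of bundles. Let $Y^k\to Y$, and take asymptotically optimal allocations along a subsequence attaining $\limsup U_w(Y^k)$. By Koml\'os (1967), an $L^1$-bounded sequence has a subsequence whose Ces\`aro means converge almost everywhere. The limit allocation is feasible for $Y$ by Fatou's lemma. By concavity and uniform integrability, it is worth at least $\limsup U_w(Y^k)$. This proves attainment and upper semicontinuity.

Concavity is inherited from the $g_n$. For any $r<1$ we eventually have $Y^k\ge rY$, and so $U_w(Y^k)\ge rU_w(Y)$. Thus $U_w$ is continuous, and $V_w$ is attained and continuous by the maximum theorem. For $B>0$ we have $V_w(B)>0$, and scaling up an optimal plan strictly raises its value by (A1). Hence $V_w$ is strictly increasing. Optimal plans for two different budgets therefore yield different gains on a positive measure of tasks with $w_i>0$. Averaging them and using (A2) gives strict concavity.\hfill$\square$

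\paragraph{Proof of Lemma~\ref{lem:three}}
Write $V=V_w$ and $\tilde V=V_{\tilde w}$. Scaling $w$ scales $U_w$ and $V$ by the same factor, so by Lemma~\ref{lem:values} we may assume that $B_0$ is the unique maximizer of $V(B)-B$. Let $v=\E U_w(\ell)$ and $C=\E[c\cdot\ell]$. Choose $0<B_-<B_0<B_+<B_*$ such that
\[
V(B)>B\ \text{ on }I\triangleq[B_-,B_+],\qquad v>V(B_*),\qquad \E U_{\tilde w}(\ell)<\tilde V(B_-).
\]
Types $1,2,3$ are $w$, $aw$, $b\tilde w$. They have probabilities $1-2\eta$, $\eta$, $\eta$ and first-best surpluses $S_1,S_2,S_3$.

\textbf{Parameters.} For $B\in I$, define
\begin{gather*}
T=V(B)+a[v-V(B)],\qquad R=b\tilde V(B)-V(B),\\
\pi_1=V(B)-B,\qquad\pi_2=T-C,\qquad\pi_3=S_3-R .
\end{gather*}
Choose $a>1$ with $a[v-V(B_*)]\ge C+1$. Then
\begin{equation}\label{eq:pi2}
\pi_2\ge V(B)+a[V(B_*)-V(B)]+1\ge\pi_1+1>1 .
\end{equation}
Choose $\bar B$ with $aV(B')\le B'$ for all $B'\ge\bar B$. Since $S_3\ge b\tilde V(B_*)-B_*$ and $\tilde V(B_*)>\tilde V(B_+)$, we can choose $b$ so large that, for all $B\in I$,
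\begin{equation}\label{eq:b}
R\ge0,\qquad\pi_3\ge\pi_2,\qquad b\tilde V(B_*)-\bar B\ge R+S_2+1 .
\end{equation}
Finally, take $\zeta>0$ with $V(B')-B'\le S_1-\zeta$ outside $I$, and $\eta>0$ with $(1-2\eta)\zeta\ge\eta(S_2+S_3+1)$.

\textbf{A menu for each $B\in I$.} Item 1 is a bundle attaining $V(B)$, at price $V(B)$. Item 2 is $\ell$, at price $T$. Item 3 is an efficient bundle for type 3, priced to leave him the rent $R$. Item $j$ yields profit $\pi_j$. Type 1 gets zero from item 1. Type 2 gets $(a-1)V(B)>0$ from both items 1 and 2. Type 3 gets at most $R$ from item 1, and at most $b\tilde V(B_-)-T\le R$ from item 2. Each type $j$ therefore has a best choice with index at least $j$, and the menu earns at least $(1-2\eta)\pi_1+\eta(\pi_2+\pi_3)$.

\textbf{Comparison.} Consider any spend mechanism $(B_j,t_j)_{j=1}^3$. If $B_1\notin I$, it earns at most $(1-2\eta)(S_1-\zeta)+\eta(S_2+S_3)\le(1-2\eta)S_1-\eta$. The menu for $B_0$ earns at least $\eta$ more.

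If $B_1\in I$, use the menu for $B=B_1$. Participation gives $t_1\le V(B)$. So type 1 yields at most $\pi_1$, and type 3 has rent at least $R$ and yields at most $\pi_3$. There are three cases.
\begin{itemize}
\item If $B_2\le B_*$, incentive compatibility and \eqref{eq:pi2} give $t_2\le t_1+a[V(B_2)-V(B)]\le\pi_2-1$.
\item If $B_2\ge\bar B$, type 2 yields at most $aV(B_2)-B_2\le0\le\pi_2-1$.
\item If $B_*<B_2<\bar B$, then $t_2\le aV(\bar B)\le\bar B$. Type 3 can imitate type 2, so his rent is at least $R+S_2+1$ by \eqref{eq:b}. He yields at most $\pi_3-S_2-1$, and type 2 yields at most $S_2$.
\end{itemize}
In each case types 2 and 3 together yield at most $\pi_2+\pi_3-1$. Every spend mechanism is thus beaten by at least $\eta$, using a menu that is deterministic whenever $\ell$ is.\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:char}}
If $w$ is the indicator of a set of kind-$n$ tasks of measure $s>0$, then Jensen's inequality gives
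\begin{equation}\label{eq:pure}
U_w(X,Z)=s\,g_n(X/s,Z).
\end{equation}
Such types exist for every $n$ and all small $s$. In both parts, (i) trivially implies (ii).

\textbf{Part (a).} Let (M) be the statement that all $m_w$, $w\ne0$, equal one function $m$.

\emph{(ii) implies (M).} If $m_w(Y)>m_{\tilde w}(Y)$, apply Lemma~\ref{lem:three} with $\ell=Y$ and $B_0$ strictly between these two numbers.

\emph{(M) implies (i).} In a token mechanism, replace each bundle $Y$ with the budget $m(Y)\le c\cdot Y$. No type's value for any item changes, and costs do not rise.

\emph{(M) implies (iii).} All the functions $U_w=V_w\circ m$ rank bundles in the same way. Using \eqref{eq:pure} with a common $s$, all $g_n$ represent one ranking $\succeq$. Using it with two values of $s$,
\begin{equation}\label{eq:invariance}
(x,z)\succeq(x',z')\iff(rx,z)\succeq(rx',z')\qquad\text{for all }r>0 .
\end{equation}
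Fix an interior point $(x^0,z^0)$. For any $(x,z)$ and large $r$, continuity and (A1) give $(x/r,z)\prec(x^0,z^0)$, and hence $(x,z)\prec(rx^0,z^0)$. By continuity and (A1) again, there is a unique $h(x,z)\ge0$ with $(x,z)\sim(h(x,z)x^0,z^0)$. By \eqref{eq:invariance}, $h$ is homogeneous of degree one in $x$. Equation \eqref{eq:compute} holds with $G_n(r)=g_n(rx^0,z^0)$, and $h=G_1^{-1}\circ g_1$ is continuous.

\emph{(iii) implies (M).} The function $h(\cdot,Z)$ is nonnegative, increasing, quasiconcave, and homogeneous of degree one, so it is concave. Every feasible allocation therefore has $\int h(x_i,Z)\,di\le h(X,Z)$. Conversely, if $h(X,Z)>0$, any profile $r_i\ge0$ with $\int r_i\,di\le h(X,Z)$ is produced by the feasible allocation $x_i=r_iX/h(X,Z)$. Hence
\begin{equation}\label{eq:H}
U_w(Y)=H_w(h(Y)),\qquad H_w(R)\triangleq\sup_{r_i\ge0,\ \int r_i\,di\le R}\int_0^1w_i\,G_{n(i)}(r_i)\,di .
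\end{equation}
By continuity, some $B\le c\cdot Y$ satisfies $\max_{c\cdot Y'\le B}h(Y')=h(Y)$. Since $H_w$ is increasing, $V_w(B)=U_w(Y)$ for every $w$. This is (M).

\textbf{Part (b).} Let (P) be the statement that all $U_w$, $w\ne0$, are proportional.

\emph{(ii) implies (P).} By part (a), $U_w=V_w\circ m$. Suppose that $V_w$ and $V_{\tilde w}$ are not proportional. After exchanging the two types if necessary, there are $0<B_0<B'$ and $q\in(0,1)$ with
\[
\frac{V_w(B_0)}{V_w(B')}<q<\frac{V_{\tilde w}(B_0)}{V_{\tilde w}(B')} .
\]
Let $\ell$ deliver a bundle with $m(Y)=B'$ with probability $q$, and nothing otherwise. Lemma~\ref{lem:three} then contradicts (ii).

\emph{(iii) implies (P).} For $w\neq0$ we have $U_w\ne0$, and so $\theta(w)\ne\theta(0)$. The nonzero types form a convex set, so $\theta-\theta(0)$ has a constant sign on them, say positive. If $\theta(0)<\theta(\tilde w)\le\theta(w)$, then $\theta(rw)=\theta(\tilde w)$ for some $r\in(0,1]$. Thus $U_{\tilde w}=U_{rw}=rU_w$.

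\emph{(P) implies (iv).} By \eqref{eq:pure} with a common $s$, all $g_n$ are multiples of one function $g$. With two values of $s$, we get $g(rx,z)=k(r)g(x,z)$ for all $r>0$. The function $k$ is increasing and multiplicative, so $k(r)=r^\sigma$. Conditions (A1) and (A3) give $0<\sigma<1$.

\emph{(iv) implies (i) and (iii).} Apply \eqref{eq:H} with $h=g^{1/\sigma}$ and $G_n(r)=a_nr^\sigma$. H\"older's inequality, with its equality case, gives \eqref{eq:theta} and hence (iii). Let $V(B)=\max_{c\cdot Y\le B}g(Y)$. For any random bundle $\ell$, concavity gives $\E g(\ell)\le V(\E[c\cdot\ell])$, so $\E g(\ell)=V(B)$ for some $B\le\E[c\cdot\ell]$. Replacing $\ell$ with $B$ changes no type's value and does not raise costs. This proves (i).\hfill$\square$

\paragraph{Proof of Corollary~\ref{cor:sep}}
Sufficiency follows from Proposition~\ref{prop:char}(b). For necessity, part (a) gives \eqref{eq:invariance}. Because $\Phi$ is continuous and not constant, the ratios of its strictly positive values cover a neighborhood of $1$. If $\Psi(x)>0$ and $x'$ is close to $x$, we can therefore choose $z,z'$ with $\Psi(x)\Phi(z)=\Psi(x')\Phi(z')>0$. By \eqref{eq:invariance}, $\Psi(rx)/\Psi(x)=\Psi(rx')/\Psi(x')$. This ratio is locally constant on the convex set $\{\Psi>0\}$, so it depends only on $r$. It is increasing and multiplicative in $r$, and hence a power. Finally, $\Psi(x)=0$ implies $\Psi(rx)=0$ by \eqref{eq:invariance}.\hfill$\square$

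\paragraph{Paths of Tariffs}
Propositions~\ref{prop:homog} and~\ref{prop:variable}(b) use the following instance of the envelope theorem (Milgrom and Segal, 2002). Let $\mathcal M$ be a closed subset of $\{(B,t):0\le B\le t\}$ containing the origin. For $s\in[s_0,1]$, let $T_s(B,t)=\beta(s)B+\alpha(s)t$, where $\beta\ge0$ and $\alpha>0$ are continuously differentiable. For a constant $d>0$, set
\begin{equation}\label{eq:W}
W_w(s)\triangleq\max_{(B,t)\in\mathcal M}\big[d\,V_w(B)-T_s(B,t)\big].
\end{equation}
Since $V_w(B)/B\to0$, all maximizers lie in a compact set independent of $s$. Thus $W_w$ is Lipschitz, and for almost every $s$ we have $-W_w'(s)=\partial_sT_s(B,t)$ at every maximizer. In our applications $\partial_sT_s\ge0$, so integration in $s$ commutes with expectation over $w$.

\paragraph{The Worst-Case Family}
Let $G:\R_+\to\R_+$ be increasing, strictly concave, and differentiable on $(0,\infty)$, with returns in $[\sigma_1,\sigma_2]$. Define
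\[
S_G(p)\triangleq\max_{y\ge0}[G(y)-py],\qquad P_G\triangleq\sup_{y>0}y\,(G'(y)-1).
\]

\begin{lemma}[Worst Case]\label{lem:worst}
Suppose that $0\le\delta<\delta'\le1$, $q>1$, and $\xi>0$ satisfy
\begin{equation}\label{eq:xi}
G(\xi)-q\xi\ge S_G(q/\delta').
\end{equation}
For every $\eta>0$ there are a finite prior and a technology with $J=2$ and $K=0$ such that
\[
\frac{\PS}{\PT}\le\frac{P_G}{(q-1)\xi}+\eta .
\]
The technology has the form $g_n=G\circ h_n$, with each $h_n$ homogeneous of degree one, and it satisfies $U_w(Y)\ge V_w(\delta\,c\cdot Y)$ for all $w$ and $Y$.
\end{lemma}

\begin{proof}
Choose token units so that $c=(1,1)$. Take $N$ kinds of equal measure, and set
\[
h_n(x)=\min\big\{x_1+x_2,\ \delta(x_1+x_2)+x_2/\kappa_n\big\},\qquad\kappa_n=(\delta'-\delta)^{N-n}\le1.
\]
The gains $G\circ h_n$ satisfy Assumption~\ref{ass}, and $\delta\,c\cdot x\le h_n(x)\le c\cdot x$. Dividing $Y$ among tasks in proportion to optimal spending out of the budget $\delta\,c\cdot Y$ shows that $U_w(Y)\ge V_w(\delta\,c\cdot Y)$.

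Fix $\lambda>1$. Type $n$ is the indicator of a set of kind-$n$ tasks of measure $s_n=\lambda^{n-N}/N$, so $V_n(B)=s_nG(B/s_n)$. Let $\Pr(\text{type}\ge n)=\lambda^{1-n}$ for $n\le N$, and let $\nu=(\lambda-1)\lambda^{-N}/N$. The probabilities $f_n$ satisfy
\[
f_ns_n=\nu\quad\text{and}\quad s_n\Pr(\text{type}>n)=\frac{\nu}{\lambda-1}\quad\text{for }n<N,\qquad f_Ns_N=\frac{\lambda\nu}{\lambda-1}.
\]

\textbf{Token mechanisms.} For each $k$, offer the bundle $s_k\xi(1-\kappa_k,\kappa_k)$ at price $qs_k\xi$. Type $n$ gets $s_n[G(\xi)-q\xi]\ge0$ from item $n$. At item $k<n$ we have $h_n\le\delta's_k\xi$, so his payoff is at most
\[
s_nG(\delta's_k\xi/s_n)-qs_k\xi\le s_nS_G(q/\delta').
\]
By \eqref{eq:xi} he has a best choice $k\ge n$, which yields profit at least $(q-1)s_n\xi$. Hence $\PT\ge N\nu(q-1)\xi$.

\textbf{Spend mechanisms.} Write the budget of type $n$ as $\lambda s_ny_n$ and his rent as $u_n$. Participation gives $u_1\ge0$, and incentive compatibility gives $u_{n+1}-u_n\ge s_n[\lambda G(y_n)-G(\lambda y_n)]$. Subtracting expected rent from expected surplus bounds profit by
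\[
\nu\sum_{n<N}\Big[G(\lambda y_n)-\lambda y_n-\frac{\lambda G(y_n)-G(\lambda y_n)}{\lambda-1}\Big]+\frac{\lambda\nu}{\lambda-1}S_G(1).
\]
Each bracket equals $\lambda\big[\frac{G(\lambda y_n)-G(y_n)}{\lambda-1}-y_n\big]$, which is at most $\lambda P_G$ by concavity. The claim follows by taking $\lambda$ close to $1$ and then $N$ large.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:homog}}
Let $\eps=\gamma/(1-\gamma)$, $d=1-\Delta$, and $\mu=\rho^{1-\gamma}$. Then $\rho=\mu^{1+\eps}$, and \eqref{eq:rho} reads
\begin{equation}\label{eq:mu}
\mu=\gamma+(1-\gamma)(d\mu)^{1+\eps}.
\end{equation}
By homogeneity, $S_w(p)=p^{-\eps}S_w(1)$, and selling every budget $B$ at price $B/\gamma$ earns $\gamma^{1+\eps}S_w(1)$ from type $w$. This proves the guarantee for $\Delta=1$. For every $\Delta$, it gives
\begin{equation}\label{eq:linear}
\E S_w(\mu/\gamma)\le\frac{\mu^{-\eps}}{\gamma}\,\PS .
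\end{equation}
If $\Delta=0$, then \eqref{eq:Delta-homog} gives (P), and Proposition~\ref{prop:char}(b) applies. For the guarantee we may thus assume $0<d<1$.

\textbf{Step 1: from lotteries to budgets.} Fix a lottery mechanism $(\ell_w,t_w)$ with rents $u_w$ and expected costs $C_w$. The zero type yields no profit and can be ignored. Let $Q_w=\E U_w(\ell_w)/V_w(1)$. By Jensen's inequality, $Q_w\le\E(c\cdot\ell_w)^\gamma\le C_w^\gamma$. We can therefore define $B_w\in[0,C_w]$ by
\[
d\,B_w^\gamma=\max\{0,\ Q_w-\Delta C_w^\gamma\}.
\]
This definition and \eqref{eq:Delta-homog} give, for every $\tilde w$,
\begin{equation}\label{eq:own}
\E U_w(\ell_w)\le d\,V_w(B_w)+\Delta V_w(C_w),\qquad \E U_{\tilde w}(\ell_w)\ge d\,V_{\tilde w}(B_w).
\end{equation}
Let $\mathcal M$ be the closure of $\{(0,0)\}\cup\{(B_w,t_w):t_w\ge C_w\}$. Define $W_w$ by \eqref{eq:W}, with $s_0=d\mu<1$ and
\[
T_s(B,t)=\frac{s-s^{1+\eps}}{\gamma}\,B+s^{1+\eps}\,t .
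\]
Since $T_1=t$, incentive compatibility, participation, and the second inequality in \eqref{eq:own} imply $u_w\ge W_w(1)$.

\textbf{Step 2: a path of spend mechanisms.} Direct calculation, using $t\ge B$, gives
\[
T_s-sB=(1-\gamma)\,s\,\partial_sT_s,\qquad\partial_sT_s\ge(1-s^\eps)B/\gamma\ge0 .
\]
Fix $s$ and let $r=s/d$. For each $(B,t)\in\mathcal M$, offer the budget $r^{1+\eps}B$ at price $r^\eps T_s/d$. The buyer's payoff is $(r^\eps/d)[d\,V_w(B)-T_s]$, so he selects a maximizer in \eqref{eq:W}. The profit from his choice is
\[
(r^\eps/d)(T_s-sB)=(1-\gamma)\,r^{1+\eps}\,\partial_sT_s ,
\]
and its expectation is at most $\PS$. Integrating the envelope formula yields
\begin{equation}\label{eq:path}
\E[W_w(s_0)-W_w(1)]\le\frac{\PS}{1-\gamma}\int_{s_0}^1\Big(\frac ds\Big)^{1+\eps}\mathrm ds=\frac{d\mu^{-\eps}-d^{1+\eps}}{\gamma}\,\PS .
\end{equation}

\textbf{Step 3: a bound for each type.} By \eqref{eq:mu},
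\[
A\triangleq1-s_0^{1+\eps}=\frac{\mu-s_0^{1+\eps}}{\gamma}=\frac{s_0-s_0^{1+\eps}+\Delta\mu}{\gamma}>0 .
\]
Suppose that $t_w\ge C_w$. Evaluate $W_w(s_0)$ at $(B_w,t_w)$ and $S_w(\mu/\gamma)$ at $C_w$. Using $B_w\le C_w$ and then the first inequality in \eqref{eq:own},
\begin{align*}
W_w(s_0)+\Delta S_w(\mu/\gamma)&\ge d\,V_w(B_w)+\Delta V_w(C_w)-AC_w-(1-A)t_w\\
&\ge u_w+A(t_w-C_w).
\end{align*}
Because $u_w\ge W_w(1)$, we obtain
\[
A(t_w-C_w)\le W_w(s_0)-W_w(1)+\Delta S_w(\mu/\gamma).
\]
This also holds if $t_w<C_w$, since the right side is nonnegative. Taking expectations and using \eqref{eq:linear} and \eqref{eq:path},
\[
A\,\E[t_w-C_w]\le\frac{\mu^{-\eps}-d^{1+\eps}}{\gamma}\,\PS=\frac{A}{\mu^{1+\eps}}\,\PS .
\]
Thus $\PS\ge\rho\,\PL$.

\textbf{Step 4: tightness.} There is nothing to prove if $\Delta=0$. Otherwise let $G(y)=y^\gamma/\gamma$, so that $S_G(p)=p^{-\eps}/\eps$ and $P_G=\gamma^{1+\eps}/\eps$. Take $d'\in(d,1)$, and let $\mu'\in(0,1]$ solve \eqref{eq:mu} with $d'$ in place of $d$. Set
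\[
\delta=d^{1/\gamma},\qquad\delta'=(d')^{1/\gamma},\qquad q=1/\gamma,\qquad\xi=(\gamma/\mu')^{1+\eps}.
\]
Then
\[
G(\xi)-q\xi=\frac{\xi(\mu'-\gamma)}{\gamma^2}=\frac{\gamma^\eps(d')^{1+\eps}}{\eps}=S_G(q/\delta'),
\qquad\frac{P_G}{(q-1)\xi}=(\mu')^{1+\eps}.
\]
The technologies of Lemma~\ref{lem:worst} are homogeneous of degree $\gamma$ and satisfy $d\le U_w(Y)/V_w(c\cdot Y)\le1$. Their index is therefore at most $\Delta$. As $d'\downarrow d$, the ratio $(\mu')^{1+\eps}$ tends to $\rho(\gamma,\Delta)$.\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:variable}}
Let $\eps_j=\sigma_j/(1-\sigma_j)$. Scaling optimal plans up and down shows that each $V_w$ has returns in $[\sigma_1,\sigma_2]$.

\textbf{The guarantee in (a).} For $w\ne0$, the maximizer $D_w(p)$ of $V_w(B)-pB$ is unique and strictly positive, and $S_w'=-D_w$. Since $p$ is a supergradient of $V_w$ at that point, $\sigma_1\le pD_w(p)/V_w(D_w(p))\le\sigma_2$. Equivalently,
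\begin{equation}\label{eq:elast}
\eps_1S_w(p)\le pD_w(p)\le\eps_2S_w(p).
\end{equation}
Selling every budget $B$ at price $pB$ shows that $\E D_w(p)\le\PS/(p-1)$ for $p>1$. The first inequality in \eqref{eq:elast} then gives $\E S_w(1/\sigma_1)\le\PS/\sigma_1$. For $1<p\le1/\sigma_1$, it follows that
\[
\E S_w(p)=\E S_w(1/\sigma_1)+\int_p^{1/\sigma_1}\E D_w(r)\,dr\le L(p)\,\PS .
\]
The second inequality in \eqref{eq:elast} gives $S_w(1)\le p^{\eps_2}S_w(p)$. Minimizing over $p$ proves the guarantee.

\textbf{Tightness in (a).} On $(1,1/\sigma_1]$ we have $L(p)\ge p$. The elasticity $\chi(p)=-pL'(p)/L(p)$ satisfies
\[
\frac1{\chi(p)}=\frac{(p-1)L(p)}p,\qquad\Big(\frac1\chi\Big)'(p)=\frac{L(p)-p}{p^2}\ge0 .
\]
So $\chi$ decreases from $\infty$ to $\chi(1/\sigma_1)=\eps_1$. Choose $p_*$ with $\chi(p_*)=\eps_2$. Since $L(p_*)\ge p_*$, we have $p_*-1\le1/\eps_2$, that is, $p_*\le1/\sigma_2$. Define
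\[
S^*(p)=\begin{cases}
L(p_*)(p_*/p)^{\eps_2},&0<p\le p_*,\\
L(p),&p_*\le p\le1/\sigma_1,\\
\sigma_1^{-1}(\sigma_1p)^{-\eps_1},&p\ge1/\sigma_1 .
\end{cases}
\]
Values and derivatives match at the junctions. Hence $D^*=-(S^*)'$ is a continuous, strictly decreasing bijection of $(0,\infty)$, and $pD^*/S^*\in[\eps_1,\eps_2]$. Let $G(y)=\inf_{p>0}[S^*(p)+py]$. By conjugacy, $G$ is strictly concave, $G(0)=0$, $G'$ is the inverse of $D^*$, and $S_G=S^*$. At $y=D^*(p)$, the elasticity of $G$ is $pD^*/(S^*+pD^*)\in[\sigma_1,\sigma_2]$. Thus $G$ has returns in $[\sigma_1,\sigma_2]$.

The function $(p-1)D^*(p)$ equals $1$ on the middle interval. It increases on the first interval because $p_*\le1/\sigma_2$, and it decreases on the last. Thus $P_G=1$, whereas $S_G(1)=p_*^{\eps_2}L(p_*)\ge1/\rho_0$.

Apply Lemma~\ref{lem:worst} with $\delta=0$, $\xi=D^*(1)$, and $1<q<G(\xi)/\xi$. Condition \eqref{eq:xi} holds for small $\delta'$ because $S^*$ vanishes at infinity. The resulting technologies have returns in $[\sigma_1,\sigma_2]$. As $q\uparrow G(\xi)/\xi$, the ratio $P_G/((q-1)\xi)$ tends to $1/S_G(1)\le\rho_0$.

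\textbf{Part (b).} By part (a), we may assume $\PS>0$. Fix a token mechanism $(Y_w,t_w)$ with rents $u_w$, again ignoring the zero type. Let $B_w=m_w(Y_w)$ and $C_w=c\cdot Y_w$, and let $\mathcal M$ be the closure of $\{(0,0)\}\cup\{(B_w,t_w):t_w\ge C_w\}$. Define $W_w$ by \eqref{eq:W} with $d=1$, any $s_0\in(0,1]$, and $T_s=(1-s)B+st$. Selling $B$ at price $T_s$ earns $s\,\partial_sT_s$, so
\begin{equation}\label{eq:log}
\E[W_w(s_0)-W_w(1)]\le\PS\ln(1/s_0).
\end{equation}

We next bound $W_w(1)$. Only items of types $k$ with $V_w(B_k)\ge t_k\ge C_k$ matter. For these, $V_w(C_k)\ge C_k$. With $r=\sigma_2^{1+\eps_2}$, we get
\[
S_w(1)\ge V_w(rC_k)-rC_k\ge(r^{\sigma_2}-r)V_w(C_k)\ge\frac{1-\sigma_2}{e}\,V_w(C_k),
\]
because $\sigma_2^{\eps_2}=(1+1/\eps_2)^{-\eps_2}\ge1/e$. By \eqref{eq:Delta} and incentive compatibility, $V_w(B_k)-t_k\le u_w+\Delta V_w(C_k)$. Hence
\[
W_w(1)\le u_w+\frac{e\Delta}{1-\sigma_2}S_w(1).
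\]
If $t_w\ge C_w$, evaluating at the buyer's own item gives $W_w(s_0)\ge u_w+(1-s_0)(t_w-C_w)$. Therefore
\[
(1-s_0)(t_w-C_w)\le W_w(s_0)-W_w(1)+\frac{e\Delta}{1-\sigma_2}S_w(1),
\]
and this is trivial if $t_w<C_w$. Take expectations and use \eqref{eq:log} and part (a). With $R=\PT/\PS\ge1$ and $s_0=1/R$, we obtain
\[
R-1-\ln R\le\frac{e\Delta}{(1-\sigma_2)\rho_0}.
\]
With $\tau=1-1/R$, the left side equals $\sum_{j\ge2}(1-1/j)\tau^j\ge\tau^2/2$. This is the stated bound.\hfill$\square$

\end{document}
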